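\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bm}{{\boldsymbol{\mu}}}

\begin{document}

\begin{abstract}
We construct ordinary basic sets in the defining characteristic for
$\GL_n(q)$ and $\GU_n(q)$, for all $n$ and $q$, and for $\Sp_{2n}(q)$,
for all $n$ and all even $q>2$. Thus these groups satisfy the basic set
conjecture at every prime.
\end{abstract}

\title[Ordinary basic sets in the defining characteristic]
{Ordinary basic sets in the defining characteristic for the general
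linear and unitary groups, and for symplectic groups in
characteristic~$2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper is concerned with the basic set conjecture. An \emph{ordinary
basic set} for a finite group and a prime $p$ is a set of ordinary
irreducible characters whose restrictions to the $p$-regular classes form
a $\Z$-basis of the group of generalised Brauer characters. Such a set is
the customary starting point for computing decomposition numbers (see
\cite{MOC}, and \cite{Hiss} for a recent instance), and the conjecture
asserts that there always is one (see \cite{GH,Brunat}).

The conjecture holds for $p$-solvable groups by the Fong--Swan theorem,
and for the symmetric and alternating groups by \cite{James,BG1,BG2}. Geck
and Hiss \cite{GH} have proved it for finite reductive groups with
connected centre at all good primes other than the defining one. Their
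basic set is a union of Lusztig series, and the argument has no analogue
in the defining characteristic. There the number of simple modules is
exponential in the rank, almost all characters lie in a few large blocks,
and the decomposition numbers are unknown. The closest earlier work we
know of is that of Brunat \cite{Brunat}, who treats general linear groups
of small rank.

Our approach bears some resemblance to the work of Hiss, M\"uller, Noeske and Thackray
\cite{HMNT} on the Harada--Norton group. They study a module $V$ through
its \emph{condensed} modules $Ve$, where $e$ is an idempotent coming from a
$p'$-subgroup. Where no single idempotent retains all the information,
they condense with several subgroups, match the results, and compare them
with a basic set. We consider condensation with all maximal tori and all their linear
characters at once. The dimension of such a condensed module is the value
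of a pairing between $V$ and a Deligne--Lusztig character. Matching the
condensations of different tori along a common subgroup therefore yields
relations between ordinary characters on the $p$-regular classes, and no
knowledge of the simple modules is needed to find them.

\medskip
{\bf Results.}
Let $q$ be a power of the prime $p$, and let $n\geq 1$. We prove the
following.

\begin{itemize}
\item[(A)] \emph{The groups $\GL_n(q)$ and $\GU_n(q)$ have ordinary basic
sets in characteristic~$p$.}
\item[(B)] \emph{If $p=2$ and $q>2$, then $\Sp_{2n}(q)$ has an ordinary
basic set in characteristic~$2$.}
\end{itemize}

Statement (A) is proved in Section~\ref{sec:A}, and statement (B) in
Section~\ref{sec:C}. The basic sets have a short description. The
characters of $\GL_n(q)$ and $\GU_n(q)$ are labelled by families of
partitions indexed by Frobenius orbits. We mark certain orbits,
independently of $n$, and keep a character if none of its partitions at a
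marked orbit has a part equal to $1$. For $\GU_n(2)$, $\GU_n(3)$ and the
symplectic groups there are further conditions of the same kind. As an
illustration, Table~\ref{tab:degrees} lists the resulting degrees for the
smallest groups $\GL_n(2)$.

\begin{table}[ht]
\[
\begin{array}{r|l}\hline
n & \text{degrees}\\ \hline
2 & 1,\ 2\\
3 & 1,\ 3,\ 6,\ 8\\
4 & 1,\ 7,\ 14,\ 20,\ 21,\ 45,\ 56,\ 64\\
5 & 1,\ 30,\ 124,\ 217,\ 280,\ 315\ (\text{five times}),\ 465,\ 496,\ 651,\
930,\ 960,\ 1\,024\\ \hline
\end{array}
\]
\caption{Ordinary basic sets for $\GL_n(2)$ in characteristic $2$}
\label{tab:degrees}
\end{table}

All primes other than $p$ are good for the groups in (A) and (B), and the
underlying algebraic groups have connected centre. Hence, by \cite{GH},
these groups satisfy the conjecture at every prime. The members of a basic
set which are trivial on a central $p'$-subgroup form a basic set of the
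factor group. So the conjecture also holds for $\mathrm{PGL}_n(q)$ and
$\mathrm{PGU}_n(q)$, and in particular for $\mathrm{PSL}_n(q)$ and
$\mathrm{PSU}_n(q)$ if $n$ is prime to $q-1$ and to $q+1$, respectively. We
do not settle the remaining special linear and unitary groups, the
remaining symplectic groups, or the other Lie types.

\medskip\noindent
Both {\bf proofs} end with an elimination in a polynomial ring, but they
obtain their relations in different ways.

For the {\bf linear and unitary groups} the generalised characters, taken
for all $n$ together, form a polynomial ring, and those vanishing on the
$p$-regular classes form an ideal. Matching condensations gives explicit
elements of this ideal. An interpolation result on cyclic groups lets us
combine these into elements with pairwise coprime leading monomials and
leading coefficient $1$. The remaining monomials label a basic set.

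For the {\bf symplectic groups} we avoid all unipotent characters except
the Steinberg characters. A determinant calculation shows that the
functionals on Brauer characters form a polynomial ring over $\Z$ on
explicit generators. The relations then come from expressing the other
variables in these generators.

\medskip
{\bf Background.}
Our references are \cite{Navarro} for Brauer characters, \cite{DL,DM} for
Deligne--Lusztig theory, and \cite{Mac} for symmetric functions. The Euler
product in Section~\ref{sub:relations} is the familiar passage from ghost
components to Witt vectors (see \cite{DS}). The argument in
Section~\ref{sub:cyclic} resembles the construction of integral bases for
abelian number fields in \cite{Breuer}. Polynomial rings related to those
below occur in the chromatic homology of general linear groups \cite{HMS}.
We use the following standard facts.

\begin{itemize}
\item[(F1)] The restricted ordinary characters of a finite group $G$ span
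the generalised Brauer characters over $\Z$. The squared absolute value of
the determinant of the Brauer character table is $\prod_s|C_G(s)|_{p'}$,
where $s$ runs through the $p$-regular classes \cite[Chapter~2]{Navarro}.
\item[(F2)] The Steinberg character $\St_G$ of a finite reductive group is
projective and rational valued, and it is non-zero precisely on the
semisimple elements. For a Levi subgroup $L$, not necessarily split, we have
\[ \St_G\cdot R_L^G(\psi)=\varepsilon_G\varepsilon_L\,
\Ind_L^G(\St_L\cdot\psi), \]
where $\varepsilon_G$ is $-1$ raised to the $\mathbb{F}_q$-rank
\cite[Chapters~9 and~12]{DM}.
\item[(F3)] If $k\geq 3$ and $(q,k)\neq(2,6)$, then $q$ has order $k$ modulo
some prime \cite{Zs}. For even $q>2$ this clearly holds for $k=1,2$ as well.
\end{itemize}

\medskip
The following notation is used in both sections. Let $G_n$ run through one
of the series $\GL_n(q)$, $\GU_n(q)$, $\Sp_{2n}(q)$. Let $l(n)$ be the
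number of its $p$-regular, that is semisimple, classes, with $l(0)=1$ and
$l(n)=0$ for $n<0$. The class $[g]$ of a semisimple element is determined
by its eigenvalues. Under the embeddings $G_a\times G_b\leq G_{a+b}$ these
classes form a free commutative monoid. Its monoid algebra
$\Mcal=\bigoplus_n\Mcal_n$ over $\mathbb{C}$ is thus a graded polynomial
ring, and we evaluate elements of $\Mcal_n$ on Brauer characters of $G_n$
in the obvious way.

For a generalised character $\chi$ of $G_n$, and for a linear character
$\theta$ of an abelian $p'$-subgroup $T$, put
\[
\widehat\chi=\frac1{|G_n|}\sum_{g\text{ semisimple}}
\St(g)\overline{\chi(g)}\,[g],\qquad
e(T,\theta)=\frac1{|T|}\sum_{t\in T}\overline{\theta(t)}\,[t].
\]
The value of $e(T,\theta)$ on the Brauer character of $V$ is the dimension
of the condensation of $V$ with the idempotent belonging to $\theta$. By
(F2) we have $\widehat\chi=0$ if and only if $\chi$ vanishes on the
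$p$-regular classes, and for a maximal torus $T$ of $G=G_n$ we have
\begin{equation}\label{eq:DL}
\widehat{R_T^G(\theta)}=\varepsilon_G\varepsilon_T\,e(T,\theta).
\end{equation}
Different tori are matched along a subgroup $H$ by means of the identity
\begin{equation}\label{eq:match}
\sum_{\theta\in\Irr(T),\ \theta|_H=\alpha}e(T,\theta)=e(H,\alpha)
\qquad(H\leq T,\ \alpha\in\Irr(H)).
\end{equation}
Finally, the \emph{linear part} of a polynomial is the sum of those of its
terms which are multiples of a single variable, whatever the degree
assigned to that variable.

\section{The linear and unitary groups}\label{sec:A}

Let $Q=q$ if $G_n=\GL_n(q)$, and $Q=-q$ if $G_n=\GU_n(q)$. Let $\sigma$ be
the automorphism $a\mapsto a^Q$ of $\overline{\mathbb{F}}_p^{\times}$. The
group $A_n$ of fixed points of $\sigma^n$ is cyclic of order
$M_n=|Q^n-1|$. The semisimple classes of $G_n$ correspond to the
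$\sigma$-stable multisets of $n$ eigenvalues. Thus, if $N_d$ is the number
of $\sigma$-orbits of length $d$, then
\begin{equation}\label{eq:count}
\sum_{n\geq0}l(n)t^n=\prod_{d\geq1}(1-t^d)^{-N_d}.
\end{equation}
The maximal tori of $G_n$ are the groups $T_\mu=\prod_iA_{\mu_i}$ for the
partitions $\mu$ of $n$, where $a\in A_k$ contributes the eigenvalues
$a,\sigma a,\ldots,\sigma^{k-1}a$. Up to a sign depending only on $n$, the
sign $\varepsilon_{T_\mu}$ is $-1$ raised to the number of parts of $\mu$.

We write $X_n=\Irr(A_n)$ additively, and let $X$ be the union of the $X_n$
with respect to inflation along the norm maps. Then $X_n$ is the group of
fixed points of $\sigma^n$ on $X$, so $X$ also has $N_d$ orbits of length
$d$. For $d\mid n$ the restriction of $\theta\in X_n$ to $A_d$ is
$\theta+\sigma^d\theta+\cdots+\sigma^{n-d}\theta$. If we identify $X_n$
with $\Z/M_n$, then $\sigma$ is multiplication by $Q$, and a function on
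$X_n$ factors through the restriction to $A_d$ if and only if it has period
$M_d$.

For every $\sigma$-orbit $\rho\subseteq X$ we take a copy of the ring of
symmetric functions, with complete symmetric functions $h_k(\rho)$, power
sums $p_k(\rho)$ and Schur functions $s_\lambda(\rho)$. Let
$\Ucal=\Z[h_k(\rho)\mid k\geq 1,\ \rho]$ be their tensor product, graded by
$\deg h_k(\rho)=k|\rho|$. A \emph{label} $\bl=(\lambda(\rho))$ is a family
of partitions, almost all of them empty. Both the monomials
$h_\bl=\prod_{\rho,i}h_{\lambda(\rho)_i}(\rho)$ and the products
$s_\bl=\prod_\rho s_{\lambda(\rho)}(\rho)$ are $\Z$-bases of $\Ucal$.

For $\theta\in\rho\subseteq X_k$ put $p_k[\theta]=p_{k/|\rho|}(\rho)$, and
for $\theta=(\theta_i)\in\Irr(T_\mu)$ put
$p_\mu[\theta]=\prod_ip_{\mu_i}[\theta_i]$. By the theorems of Green
\cite{Green} and of Lusztig and Srinivasan \cite{LS} (see also \cite{TV}),
the linear map $p_\mu[\theta]\mapsto R_{T_\mu}^{G_n}(\theta)$ sends the
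$s_\bl$ of degree $n$ bijectively, up to signs, to the irreducible
characters $\chi_\bl$ of $G_n$.

Define a ring homomorphism $c\colon\mathbb{Q}\otimes\Ucal\to\Mcal$ by
$c(p_k[\theta])=-e(A_k,\theta)$, and let $I=\Ucal\cap\ker c$. By
\eqref{eq:DL}, the map $c$ agrees on $\Ucal_n$ with
$\chi\mapsto\widehat\chi$, up to a sign depending only on $n$. So by (F1)
the group $\Ucal_n/I_n$ is the group of generalised Brauer characters of
$G_n$. We have to find $l(n)$ of the $s_\bl$ which span it.

\subsection{The relations}\label{sub:relations}
Let $R_n$ be the sum, over the proper divisors $d$ of $n$, of the lattices
of $\sigma$-invariant functions $X_n\to\Z$ of period $M_d$. Over
$\mathbb{C}$ it is spanned by the $\sigma$-orbit sums of the evaluations at
elements of these $A_d$. Hence its rank is
\[ c_n=\sum_{d\mid n,\ d<n}N_d. \]
We show the following.

\smallskip\noindent
(R) \emph{For every $f\in R_n$ there is an element of $I_n$ with linear part
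$\sum_{\rho\subseteq X_n}f(\rho)\,h_{n/|\rho|}(\rho)$.}

\smallskip
Let $m\geq2$ and $\alpha\in X_d$. For $g$ in the symmetric group $S_m$, let
$\mu(g)$ be its cycle type with all parts multiplied by $d$. The torus
$T_{\mu(g)}\leq G_{dm}$ contains $A_d$ diagonally, and the class of
$a\in A_d$ in $G_{dm}$ does not depend on $g$. Put
\[
r_{d,m,\alpha}=\frac1{m!}\sum_{g\in S_m}\
\sum_{\theta\in\Irr(T_{\mu(g)}),\ \theta|_{A_d}=\alpha}p_{\mu(g)}[\theta].
\]
By \eqref{eq:match}, the map $c$ sends the inner sum to
$(-1)^m\mathrm{sgn}(g)\,e(A_d,\alpha)$. As $m\geq 2$, we get
$c(r_{d,m,\alpha})=0$.

To obtain integral elements with the required linear parts, we write
$r_{d,m,\alpha}$ as a sum over fixed points. Define $w_{\rho,j}\in\Ucal$ by
\[
\sum_{k\geq0}h_k(\rho)t^k=\prod_{j\geq1}(1-w_{\rho,j}t^j)^{-1},
\quad\text{so that}\quad p_k(\rho)=\sum_{j\mid k}j\,w_{\rho,j}^{k/j}.
\]
Let $Y$ be the disjoint union of $\sigma$-cycles $Y_{\rho,j}$ of length
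$j|\rho|$, and let $\pi\colon Y\to X$ be an equivariant map sending
$Y_{\rho,j}$ onto $\rho$. For a finite $\sigma$-stable multiset $E$ on $Y$,
let $w^E$ be the product of the $w_{\rho,j}$, each raised to the
multiplicity of $Y_{\rho,j}$ in $E$. For a multiset $D$ fixed by $\sigma^d$
put
\[ w(D,d)=w^{D+\sigma D+\cdots+\sigma^{d-1}D}. \]
The formula for $p_k(\rho)$ then says that $p_k[\theta]$ is the sum of the
$w(\{y\},k)$ over all $y\in\pi^{-1}(\theta)$ fixed by $\sigma^k$.

Let $\mathcal{D}$ be the set of multisets $\{y_1,\ldots,y_m\}$ on $Y$ with
$\sum_i\pi(y_i)=\alpha$. A tuple $(y_1,\ldots,y_m)$ satisfying
$\sigma^dy_i=y_{g(i)}$ for all $i$ amounts to one fixed point of
$\sigma^{dk}$ for each $k$-cycle of $g$. So the inner sum in
$r_{d,m,\alpha}$ is the sum of the $w(D,d)$ over all such tuples whose
underlying multiset $D$ lies in $\mathcal{D}$. Every $D$ fixed by
$\sigma^d$ arises from exactly $m!$ pairs consisting of $g$ and a tuple.
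Therefore
\begin{equation}\label{eq:fixed}
r_{d,m,\alpha}=\sum_{D\in\mathcal{D},\ \sigma^dD=D}w(D,d).
\end{equation}

Let $b$ be the length of the orbit of $\alpha$. Then $\sigma^b$ permutes
$\mathcal{D}$, with finitely many orbits of each length. For such an orbit
$\Ocal$, the element $w_\Ocal=w(D,b|\Ocal|)$ is independent of
$D\in\Ocal$, and \eqref{eq:fixed} gives
\[
\exp\Bigl(\sum_{k\geq1}r_{kb,m,\alpha}\frac{t^k}{k}\Bigr)
=\prod_{\Ocal}\bigl(1-w_\Ocal t^{|\Ocal|}\bigr)^{-1}.
\]
The right hand side has coefficients in $\Ucal$, and $c$ maps the left hand
side to $1$. So for $k\geq1$ the coefficient of $t^k$ lies in $I_n$, where
$d=kb$ and $n=dm$.

The linear part of this coefficient is that of $r_{d,m,\alpha}/k$, to which
only the $m$-cycles $g$ contribute. An orbit $\rho\subseteq X_n$ occurs in
it only if $\rho$ restricts to the orbit of $\alpha$ on $A_d$. In that case
$|\rho|/b$ of its elements $\theta$ restrict to $\alpha$, and $p_n[\theta]$
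has the linear part $(n/|\rho|)h_{n/|\rho|}(\rho)$. So the coefficient of
$h_{n/|\rho|}(\rho)$ is
\[ \frac1k\cdot\frac1m\cdot\frac{|\rho|}{b}\cdot\frac{n}{|\rho|}=1. \]
This proves (R) for the indicator function of the preimage in $X_n$ of any
orbit in $X_d$. These functions span $R_n$, so (R) follows.

\subsection{Interpolation on a cyclic group}\label{sub:cyclic}
We call $C$ an \emph{interpolation set} for a lattice $R$ of integer valued
functions if restriction $R\to\Z^C$ is bijective. The next statement will
be used again in Section~\ref{sec:C}.

\smallskip\noindent
(I) \emph{Let $W\leq(\Z/M)^\times$, and let $\mathcal{H}$ be a non-empty
set of divisors of $M$. Let $R$ be the sum, over $h\in\mathcal{H}$, of the
lattices of $W$-invariant functions $\Z/M\to\Z$ of period $h$. Then $R$ has
an interpolation set $C$ containing $0$. Moreover, $C$ can be chosen to meet
every $W$-orbit of elements of order dividing $h$, for each
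$h\in\mathcal{H}$ which is prime to $M/h$.}

\smallskip
Write $\Z/M=\bigoplus_\ell B_\ell$, where $B_\ell$ is the $\ell$-primary
component, and let the \emph{support} of $x$ be $\{\ell\mid x_\ell\neq0\}$.
For a set $P$ of prime divisors of $M$, let $F_P$ consist of the integer
valued functions which depend only on the $x_\ell$ with $\ell\in P$, and
vanish whenever one of these is zero. The lattice of all functions is the
direct sum of the $F_P$. The projections are integral combinations of
operators which set some components to zero, so they preserve
$W$-invariance and periods. Thus $R=\bigoplus_PR_P$, where $R_P$ is the sum
of the parts of $F_P^W$ of period $h\in\mathcal{H}$.

A function in $F_P$ vanishes at $x$ unless the support of $x$ contains $P$.
Hence it suffices to find, for each $P$, an interpolation set $C_P$ for
$R_P$ consisting of elements with support $P$; the union of the $C_P$ is
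then an interpolation set for $R$. The additional assertions follow as
well. Indeed $C_\emptyset=\{0\}$, and if $h\in\mathcal{H}$ is prime to
$M/h$ and divisible by all primes in $P$, then $R_P=F_P^W$, so that $C_P$
meets all orbits with support $P$.

Fix $P$, and replace $W$ by its image acting on
$\bigoplus_{\ell\in P}B_\ell$. The \emph{leading digit} of a non-zero
element $\ell^vu\in B_\ell$, where $\ell\nmid u$, is $u\bmod\ell$. The group
$W$ acts on the set $\prod_{\ell\in P}\mathbb{F}_\ell^\times$ of tuples of
leading digits, and all tuples have the same stabiliser. This stabiliser
lies in the product of the $\ell$-groups $1+\ell B_\ell$. So it is itself a
product of groups $W_\ell$, where $W_\ell$ acts only on $B_\ell$. Let $\tau$
run through representatives of the $W$-orbits of tuples. Then restriction
gives
\[
F_P^W\cong\bigoplus_\tau\bigotimes_{\ell\in P}L_{\tau,\ell},
\]
where $L_{\tau,\ell}$ consists of the $W_\ell$-invariant functions on the
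elements of $B_\ell$ with leading digit $\tau_\ell$.

The leading digit is constant on each non-zero coset of $\ell^bB_\ell$. By
a \emph{$b$-cell} we mean the union of a $W_\ell$-orbit of such cosets with
leading digit $\tau_\ell$. Let $L^b_{\tau,\ell}$ be the direct summand of
$L_{\tau,\ell}$ spanned by the indicator functions of the $b$-cells. The
functions of period $h=\prod\ell^{b_\ell}$ in $F_P^W$ then correspond to
$\bigoplus_\tau\bigotimes_\ell L^{b_\ell}_{\tau,\ell}$.

Every $b$-cell is a union of $(b+1)$-cells. For $b=1,2,\ldots$ in turn,
choose one point in each $b$-cell, retaining the points chosen earlier. If
$y$ is first chosen at step $b(y)$, let $f_y$ be the indicator function of
its $b(y)$-cell. Then $f_y(y)=1$, and $f_y(y')=0$ for all other chosen
points $y'$ with $b(y')\leq b(y)$. So the matrix $(f_y(y'))$ is
unitriangular, and the $f_y$ with $b(y)\leq b$ form a basis of
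$L^b_{\tau,\ell}$.

Taking tensor products over $\ell$ and the sum over $\tau$, we obtain a
basis of $F_P^W$ which is indexed by points with support $P$, and whose
matrix of values at these points is unitriangular. For every $h$, a subset
of this basis spans the functions of period $h$. So $R_P$ is spanned by a
subset too. As a principal submatrix of a unitriangular matrix is
unitriangular, the corresponding points form the required set $C_P$. This
proves (I).

\subsection{Proof for $Q\neq-2,-3$}\label{sub:general}
We claim that $R_n$ has an interpolation set $C_n$ consisting of elements
with orbits of length $n$, provided that $n\geq 2$ and
\begin{equation}\label{eq:exceptions}
(Q,n)\notin\{(-2,2),\ (-2,3),\ (-3,2)\}.
\end{equation}

\smallskip
$\blacktriangleright$ $n\geq3$ and $(Q,n)\neq(2,6)$: There is a prime $\ell$
modulo which $Q$ has order $n$. For $Q=-q$ this follows from (F3) with
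$k=2n$, $n/2$ or $n$, according as $n$ is odd, twice an odd number, or
divisible by $4$. Take an interpolation set from (I), and change the
$\ell$-component of each of its elements to a non-zero one. As $\ell$ does
not divide $M_d$ for $d<n$, the values of the functions in $R_n$ are
unchanged, and the new elements have orbits of length $n$.

\smallskip
$\blacktriangleright$ $n=2$: Any transversal for the fibres of the
restriction $X_2\to X_1$ is an interpolation set. A fibre has $|Q+1|$
elements, of which at most $\gcd(2,q-1)$ lie in $X_1$. As $Q\neq-2,-3$,
there is a transversal avoiding $X_1$.

\smallskip
$\blacktriangleright$ $(Q,n)=(2,6)$: Here $X_6=\Z/63$. A basis of $R_6$
consists of the constant $1$ and the indicator functions of $3\mid x$, of
$7\mid x$, and of $x\equiv1,2,4\pmod 7$. We may take $C_6=\{1,3,5,7\}$.

\smallskip
Call the $c_n$ orbits meeting $C_n$ \emph{marked}. We order all orbits
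totally, by increasing length, with the marked orbits last among those of a
given length. Next we order the monomials of each degree. We put
$h_\bl>h_\bm$ if $|\lambda(\rho)|<|\mu(\rho)|$ at the first orbit $\rho$
where these sizes differ. If all sizes agree, we put $h_\bl>h_\bm$ if, at
the first orbit where the partitions differ, the conjugate of
$\lambda(\rho)$ is lexicographically larger than that of $\mu(\rho)$. Sizes
and conjugate partitions are added when monomials are multiplied, so this
order is compatible with multiplication. Moreover, $s_\lambda-h_\lambda$ is
an integral combination of $h_\mu$ with $\mu$ strictly dominating $\lambda$
\cite[I.6]{Mac}. Hence $s_\bl$ has the leading term $h_\bl$.

Let $\rho$ be a marked orbit of length $n$, and apply (R) to the function in
$R_n$ which is $1$ on $\rho$ and $0$ on the other marked orbits of length
$n$. The resulting element of $I_n$ is the sum of $h_1(\rho)$ and of terms
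involving only earlier orbits. So its leading term is $h_1(\rho)$. Thus, for
$Q\neq -2,-3$, we have shown:

\smallskip\noindent
(L) \emph{The ideal $I$ contains $c_n$ elements of degree $n$, for each $n$,
such that all leading coefficients are $\pm1$ and all leading monomials are
pairwise coprime.}

\smallskip
Call $h_\bl$ and $\bl$ \emph{standard} if $h_\bl$ is divisible by none of
these leading monomials. Modulo $I$, a non-standard monomial is an integral
combination of smaller monomials. A standard monomial $h_\bl$ differs from
$s_\bl$ by such a combination. By induction along the order, the $s_\bl$
with $\bl$ standard span $\Ucal/I$ over $\Z$.

The ring $\Ucal$ has $N_n+c_n$ variables of degree $n$. As the leading
monomials are pairwise coprime, the standard labels are counted by the
series
\[
\prod_{n\geq1}\frac{(1-t^n)^{c_n}}{(1-t^n)^{N_n+c_n}},
\]
which is \eqref{eq:count}. So we have $l(n)$ elements spanning the free
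abelian group $\Ucal_n/I_n$ of rank $l(n)$. Hence the characters $\chi_\bl$
with $\bl$ standard of degree $n$ form an ordinary basic set for $G_n$.

\subsection{Proof for $\GU_n(2)$ and $\GU_n(3)$}
The last two paragraphs used only (L), so it remains to supply the missing
relations in the three cases of \eqref{eq:exceptions}. There $n$ is prime,
so $c_n=|X_1|$, and we take the elements $r_{1,n,\alpha}$ with
$\alpha\in X_1$. Collecting the terms of \eqref{eq:fixed} according to
$\pi(D)$ shows that $r_{1,n,\alpha}$ is the sum of the monomials
$\prod_\rho h_{k_\rho}(\rho)$ for which the multiset $\sum k_\rho\rho$ has
size $n$ and sum $\alpha$.

For $Q=-2$ there are no orbits of length $2$, and the two orbits of length
$3$ have the sums $1,2\in X_1=\Z/3$. For $Q=-3$ the two orbits of length $2$
have the sums $1,3\in X_1=\Z/4$. In either case let $\rho_\alpha$ be the
orbit with sum $\alpha$. We order $X_1$ as $0,1,2,\ldots$, and obtain the
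relations of Table~\ref{tab:small}, with leading terms underlined.

\begin{table}[ht]
\[
\begin{array}{r|r|c|l}\hline
Q & n & \alpha & r_{1,n,\alpha}\\ \hline
-2 & 2 & 0 & h_2(0)+\underline{h_1(1)h_1(2)}\\
   &   & 1 & \underline{h_2(2)}+h_1(0)h_1(1)\\
   &   & 2 & \underline{h_2(1)}+h_1(0)h_1(2)\\
   & 3 & 0 & h_3(0)+h_3(1)+\underline{h_3(2)}+h_1(0)h_1(1)h_1(2)\\
   &   & 1,2 & \underline{h_1(\rho_\alpha)}+\text{terms in orbits of length }1\\
\hline
-3 & 2 & 0 & h_2(0)+\underline{h_2(2)}+h_1(1)h_1(3)\\
   &   & 2 & h_2(1)+\underline{h_2(3)}+h_1(0)h_1(2)\\
   &   & 1,3 & \underline{h_1(\rho_\alpha)}+\text{terms in orbits of length }1\\
\hline
\end{array}
\]
\caption{The exceptional relations for the unitary groups}
\label{tab:small}
\end{table}

For each $Q$ these leading monomials are pairwise coprime, and they are
coprime to the $h_1(\rho)$ for the orbits marked in the other degrees. So
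(L) holds for all $Q$, which completes the proof of (A).

\section{The symplectic groups}\label{sec:C}

Now let $G_n=\Sp_{2n}(q)$, where $q>2$ is even. The group
$W=\{\pm q^i\mid i\in\Z\}$ acts on $\overline{\mathbb{F}}_2^\times$ by taking
powers. A \emph{type} of degree $n\geq1$ is one of the numbers
$\gamma=\pm q^n$, and we write $\beta\preceq\gamma$ if $\gamma$ is a power of
the type $\beta$. The group $A_\gamma=\{a\mid a^\gamma=a\}$ is cyclic of odd
order $M_\gamma=|\gamma-1|$. It is a maximal torus of $G_n$, in which $a$
has the eigenvalues $a^{\pm q^i}$ for $0\leq i<n$.

The stabiliser in $W$ of an element $a\neq1$ does not contain $-1$. So it is
generated by a unique type $\beta$, the \emph{type of $a$}. The orbit of $a$
has length $2\deg\beta$, and we assign the degree $\deg\beta$ to it. The
orbit $\{1\}$ has no type, and has degree $1$. Let $N_\beta$ be the number
of orbits of type $\beta$; thus $N_q=(q-2)/2$ and $N_{-q}=q/2$. The orbits
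are the variables of the polynomial ring $\Mcal$.

We use the same terms for $X_\gamma=\Irr(A_\gamma)\cong\Z/M_\gamma$, and
identify orbits of characters under inflation along the norm maps. Both
$A_\gamma$ and $X_\gamma$ have
\[ \nu_\gamma=1+\sum_{\beta\preceq\gamma}N_\beta \]
orbits. Let $\Ucal=\Z[h_k(\rho)]$, where $\rho$ now runs through the
non-trivial orbits of characters, and $\deg h_k(\rho)=k\deg\rho$. Let $x$ be
a further variable of degree $1$, and let $\St_m$ be the Steinberg character
of $G_m$. Define a ring homomorphism $c\colon\mathbb{Q}\otimes\Ucal[x]\to\Mcal$
by
\[
c(x)=\widehat{\St}_1,\qquad c(p_k(\rho))=e(A_{\beta^k},\theta)
\quad(\theta\in\rho\text{ of type }\beta),
\]
and put $I=\Ucal[x]\cap\ker c$.

For every label $\bl$ and every $m\geq0$ there is an irreducible character
$\chi_{\bl,m}$ with
\begin{equation}\label{eq:irr}
\widehat\chi_{\bl,m}=\pm\,c(s_\bl)\,\widehat{\St}_m.
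\end{equation}
To see this, let $L$ be the Levi subgroup with one factor $G_m$, and with a
factor $\GL_k(q^d)$ or $\GU_k(q^d)$, $k=|\lambda(\rho)|$, for each $\rho$ of
type $q^d$ or $-q^d$. Let $\psi$ be the product of $\St_m$ and of the
characters $(\theta_\rho\circ\det)\psi_\rho$. Here $\theta_\rho\in\rho$, and
$\psi_\rho$ is the unipotent character labelled by the conjugate of
$\lambda(\rho)$. The centraliser of the semisimple element labelling the
Lusztig series of $\psi$ is dual to $L$. Hence $\pm R_L^G(\psi)$ is
irreducible by Lusztig's theorem \cite[Theorem~13.25]{DM}. Now
\eqref{eq:irr} follows from (F2) and the description of the characters at
the beginning of Section~\ref{sec:A}, applied with $Q=\pm q^d$. The
conjugate partition accounts for the change of sign in the definition of $c$.

Let $\Kcal_n\subseteq\Mcal_n$ be the lattice of all elements taking integer
values on the Brauer characters of $G_n$. Restricting Brauer characters to
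$G_a\times G_b$ shows that $\Kcal=\bigoplus_n\Kcal_n$ is a ring. As $\St$ is
projective, $\Kcal$ contains $\widehat\chi$ for every generalised character
$\chi$. So it contains $c(\Ucal[x])$, by \eqref{eq:irr}. In view of (F1), it
suffices to find $l(n)$ of the elements \eqref{eq:irr} which span $\Kcal_n$.

\subsection{The interpolation sets}\label{sub:spsets}
Let $R_\gamma$ be the lattice spanned by the constant $1$ and the
$W$-invariant functions $X_\gamma\to\Z$ of period $M_\beta$, for
$\beta\prec\gamma$. Its rank is $\nu_\gamma-N_\gamma$. We choose
interpolation sets $C_\gamma$ containing the trivial character $0$, by
induction on the degree. An orbit of type $\gamma$ is called \emph{marked}
if it meets $C_\gamma$.

\smallskip
$\blacktriangleright$ $\gamma=\pm q$: Here $C_\gamma=\{0\}$.

\smallskip
$\blacktriangleright$ $\gamma=-q^n$ with $n\geq2$, or $\gamma=q^n$ with
$n\geq3$ odd: By (F3) there is a prime dividing $M_\gamma$, but no $M_\beta$
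with $\beta\prec\gamma$. As in Section~\ref{sub:general}, we modify the set
given by (I) so that all its non-zero elements have type $\gamma$.

\smallskip
$\blacktriangleright$ $\gamma=q^{2d}$: We first fix a non-trivial orbit
$\rho_d$ of degree $d$, which we require to be marked if $d\geq2$. We then
construct $C_\gamma$ so that it consists of $0$, an element of $\rho_d$, and
elements of type $\gamma$. A marked orbit of degree $d\geq2$ exists by
induction. Indeed, $|C_{q^d}|\geq1+N_q\geq2$ for odd $d$, and
$|C_{q^d}|\geq1+N_q+N_{-q}\geq4$ for even $d$.

Write $X_\gamma=\Z/(q^d-1)\oplus\Z/(q^d+1)$, and let
$\langle a,b\rangle\in\Hom(R_\gamma,\Z)$ be evaluation at $(a,b)$. A set of
points is an interpolation set if and only if its evaluations form a basis.
By (F3) there are primes $\ell_1,\ell_2$ modulo which $q$ has the orders
$d$ and $2d$. Let $z_1,z_2$ be elements of orders $\ell_1,\ell_2$ in the
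first and second summand.

The maximal types $\beta\prec\gamma$ are $\pm q^d$, and $q^{2d/r}$ for the
odd primes $r\mid d$. Neither $\ell_1$ nor $\ell_2$ divides $q^{2d/r}-1$.
Hence $(a,b)$ has type $\gamma$ if $a,b\neq0$ and its order is divisible by
$\ell_1$ or $\ell_2$. Testing on the functions of each of these periods also
gives
\begin{equation}\label{eq:shift}
\begin{aligned}
\langle a,b+z_2\rangle-\langle a,b\rangle
 &=\langle0,b+z_2\rangle-\langle0,b\rangle,\\
\langle a+z_1,b\rangle-\langle a,b\rangle
 &=\langle a+z_1,0\rangle-\langle a,0\rangle.
\end{aligned}
\end{equation}

By (I) we may start with an interpolation set containing representatives of
all orbits on the two axes, among them $(z_1,0)$ and $(0,z_2)$. We replace
each of its points $(a,b)$ off the axes by $(a,b+z_2)$, unless its order is
already divisible by $\ell_2$. By \eqref{eq:shift} the result is still an
interpolation set. Next consider its non-zero points on the axes, and put
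$u_a=\langle a,0\rangle-\langle0,0\rangle$ and
$v_b=\langle0,b\rangle-\langle0,0\rangle$. By \eqref{eq:shift},
\[
\langle a,z_2\rangle=\langle0,0\rangle+u_a+v_{z_2},\qquad
\langle z_1,b\rangle=\langle0,0\rangle+u_{z_1}+v_b.
\]
Together with $\langle0,0\rangle$ and any single $u_a$ or $v_b$, these
elements generate all the $u_a$ and $v_b$. Now $\rho_d$ lies on an axis, and
the point $(z_1,z_2)$ occurs in both families. So we may replace the
non-zero points on the axes by the same number of new points, namely the
$(a,z_2)$, the $(z_1,b)$ and one element of $\rho_d$. This gives $C_\gamma$.

\subsection{Proof for $\Sp_{2n}(q)$, part 1}\label{sub:poly}
Let $S_\gamma$ be the set of the $N_\gamma$ orbits in $X_\gamma$ which do not
meet $C_\gamma$. We call $x$ a \emph{generator}, and likewise each
$h_k(\rho)$ with $\rho\in S_{\beta^k}$, where $\beta$ is the type of $\rho$.
In every degree there are as many generators as $\Mcal$ has variables. We
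show:

\smallskip\noindent
(P) \emph{The ring $\Kcal$ is the polynomial ring over $\Z$ on the images of
the generators.}

\smallskip
Let $\rho^+$ be the sum of the characters in the orbit $\rho$; it is real
valued. Put
\[
\Delta_\gamma=\det\bigl(\rho^+(O)/M_\gamma\bigr)_{\rho,O}^{\,2},
\]
where $\rho\in S_\gamma$, and $O$ runs through the orbits of type $\gamma$ in
$A_\gamma$. We first prove that
\begin{equation}\label{eq:delta}
\prod_{\beta\preceq\gamma}\Delta_\beta=M_\gamma^{-\nu_\gamma}.
\end{equation}

To an invariant function $f\colon X_\gamma\to\Z$ we assign the values of
$\sum_\theta f(\theta)\theta$ on the $\nu_\gamma$ orbits in $A_\gamma$. We
compute the squared determinant of this map on two $\Z$-bases. On the
indicator functions of the orbits it is $M_\gamma^{\nu_\gamma}$, by the
orthogonality relations and because $A_\gamma$ and $X_\gamma$ have the same
orbit lengths.

The second basis consists of the constant $1$ and the pull-backs of the
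indicator functions of all $\rho\in S_\beta$, for $\beta\preceq\gamma$.
These $\nu_\gamma$ functions do span, by induction and the interpolation
property of the $C_\beta$. The constant $1$ yields the regular character.
An orbit $\rho\in S_\beta$ yields the function which is
$(M_\gamma/M_\beta)\rho^+$ on $A_\beta$ and zero elsewhere. So the matrix of
values is block triangular, with squared determinant
$M_\gamma^{2\nu_\gamma}\prod_{\beta\preceq\gamma}\Delta_\beta$. Comparing the
two results gives \eqref{eq:delta}.

We now consider the linear parts of the images of the generators in $\Mcal$.
If $\gamma=\beta^k$ has degree at least $2$, then the linear part of
$c(h_k(\rho))$ is that of $c(p_k(\rho))/k$. This is
$M_\gamma^{-1}\sum_O\rho^+(O)[O]$, summed over the orbits of type $\gamma$.
In degree $1$ there is the additional term $M_\gamma^{-1}[1]$. Let $P_\pm$ be
the sum of the $h_1(\rho)$ of type $\pm q$, and put $e_\pm=e(A_{\pm q},0)$.
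From \eqref{eq:match} with $H=1$, and from \eqref{eq:DL} for
$G_1=\mathrm{SL}_2(q)$, we get
\begin{equation}\label{eq:degone}
e_\pm=[1]-2c(P_\pm),\qquad c(x)=\tfrac12(e_++e_-)=[1]-c(P_++P_-).
\end{equation}
So in every degree $d\geq1$ the matrix of linear parts has squared
determinant $\Delta_{q^d}\Delta_{-q^d}$.

Let $D_n$ be the determinant of the matrix which expresses the images of the
monomials of degree $n$ in the generators in terms of the classes of $G_n$.
Filtering by the number of factors shows that $D_n$ depends only on the
linear parts. A fixed variable of degree $d$ occurs with total exponent
$\sum_{k\geq1}l(n-kd)$ in the monomials of degree $n$. Triangularising the
linear parts and using \eqref{eq:delta}, we obtain
\[
D_n^2=\prod_\beta\prod_{k\geq1}\Delta_\beta^{\,l(n-\deg\beta^k)}
=\prod_\gamma M_\gamma^{-\nu_\gamma\,l(n-\deg\gamma)}.
\]

On the other hand, consider the centraliser of a semisimple element $s$. An
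orbit of type $\beta=\pm q^d$ with multiplicity $m$ contributes a factor
$\GL_m(q^d)$ or $\GU_m(q^d)$, whose order has odd part
$\prod_{k\leq m}M_{\beta^k}$. The orbit $\{1\}$ with multiplicity $m$
contributes $\Sp_{2m}(q)$, whose order has odd part
$\prod_{k\leq m}M_{q^k}M_{-q^k}$. An orbit of degree $d$ has multiplicity at
least $k$ in exactly $l(n-kd)$ classes. Hence
\[
\prod_s|C_{G_n}(s)|_{2'}=\prod_\gamma M_\gamma^{\nu_\gamma\,l(n-\deg\gamma)}
=D_n^{-2}.
\]
By (F1), the basis of $\Kcal_n$ dual to the irreducible Brauer characters
therefore has a determinant of absolute value $|D_n|$. Our $l(n)$ monomials
lie in $\Kcal_n$, so they form a basis of it. This proves (P).

\subsection{Proof for $\Sp_{2n}(q)$, part 2}
Evaluation on the trivial Brauer characters is a ring homomorphism
$\Kcal\to\Z$. It sends every $\widehat{\St}_m$ to $1$, and every
$c(h_k(\rho))$ to $0$. So the integral polynomial in the generators which
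represents $c(h_k(\rho))$ contains no pure power of $x$. The polynomial
$t_m$ which represents $\widehat{\St}_m$ contains $x^m$ with coefficient $1$.

We order the non-trivial orbits by putting all unmarked ones first. The
marked ones follow by increasing degree, with $\rho_d$ last among those of
degree $d\geq2$. Monomials $h_\bl x^m$ of equal degree are compared through
their labels $\bl$, as in Section~\ref{sub:general}. Then $x^m$ is the
largest monomial of degree $m$, so that $s_\bl t_m$ has the leading term
$h_\bl x^m$.

For each variable which is not a generator we now give one element of $I$ of
the same degree. In the first two cases this is the difference between the
variable and its expression in the generators. Note that if $h_k(\rho')$ is
a generator, then $\rho'$ is unmarked or $k\geq2$.

\smallskip
$\blacktriangleright$ $h_1(\rho)$ with $\rho$ marked: Every other term
involves an unmarked orbit or a marked orbit of smaller degree. So the
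leading term is $h_1(\rho)$.

\smallskip
$\blacktriangleright$ $h_2(\rho_d)$ with $d\geq2$: Every other term involves
an unmarked orbit, or a marked orbit of degree at most $d$ other than
$\rho_d$. So the leading term is $h_2(\rho_d)$.

\smallskip
$\blacktriangleright$ $h_2(\rho_1)$: We match the tori $A_{q^2}$ and
$A_{\pm q}\times A_{\pm q}$ of $G_2$ along the trivial character of
$A_{\pm q}$, embedded diagonally in the second torus. For either sign,
\eqref{eq:match} gives
\[
e(A_{q^2},0)+2\sum_{\rho\text{ of type }\mp q}c(p_2(\rho))
=e_\pm^2+2\sum_{\rho\text{ of type }\pm q}c(p_1(\rho))^2.
\]
We subtract these two equations, and use \eqref{eq:degone} and
$2h_2=p_2+p_1^2$. This shows that $I$ contains
\[
\sum_{\rho\text{ of type }q}\bigl(h_2(\rho)-xh_1(\rho)\bigr)
-\sum_{\rho\text{ of type }-q}\bigl(h_2(\rho)-xh_1(\rho)\bigr).
\]
The leading term is $\pm xh_1(\rho^*)$, where $\rho^*$ is the last orbit of
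degree $1$.

\smallskip
No orbit of degree $1$ is marked, so these leading monomials are pairwise
coprime. As in Section~\ref{sub:general}, the elements $s_\bl t_m$ with
$h_\bl x^m$ standard span $\Ucal[x]/I$, which is $\Kcal$ by (P). We have one
relation for each variable which is not a generator. Hence the number of
standard monomials of degree $n$ equals the number of monomials of degree
$n$ in the generators, which is $l(n)$. By \eqref{eq:irr}, the corresponding
characters $\chi_{\bl,m}$ form an ordinary basic set for $\Sp_{2n}(q)$. This
completes the proof of (B).

\end{document}
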